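\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\dee{\partial}
\renewcommand\O{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\Ohat{\widehat{\Omega}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Generating pairs of Ahlfors maps]
{The pairs of Ahlfors maps that generate the proper holomorphic
mappings of a domain to the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be a planar domain bounded by $n\ge2$ Jordan curves. Bell and
Kaleem proved that there exist two points of $\O$ whose Ahlfors maps
generate all the $n$-to-one proper holomorphic mappings of $\O$ to the
unit disc by way of one rational function of $2n+2$ variables. We prove
that {\it any\/} two distinct points will do, unless a conformal map takes
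$\O$ to the complement of $n$ real intervals and both points to the real
axis, in which case the statement is false. The same condition decides
whether the two maps generate the meromorphic functions on the double of
$\O$. We write the rational function as a quotient of determinants. We
also show that planarity cannot be dropped: there is a finite Riemann
surface on which all the Ahlfors maps together fail to separate points,
and on which no two Ahlfors maps generate the others.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
One Riemann map suffices to express all the proper holomorphic mappings
of a simply connected domain to the unit disc, and it does not matter at
which point the map is normalized. On a multiply connected domain one
uses two Ahlfors maps, and the choice of points does matter. The aim of
this paper is to find all the good choices.

Let $\O$ be a bounded planar domain whose boundary consists of $n$
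disjoint Jordan curves $\gamma_1,\dots,\gamma_n$. The {\it Ahlfors map\/}
$f_a$ at a point $a\in\O$ is the holomorphic map of $\O$ into the unit
disc for which $f_a'(a)$ is positive and as large as possible. It is
proper and $n$-to-one, and it extends meromorphically to the double
$\Ohat$ of $\O$. Two meromorphic functions on $\Ohat$ form a
{\it primitive pair\/} if every meromorphic function on $\Ohat$ is a
rational combination of them.

Given $b=(b_1,\dots,b_n)$ with $b_j\in\gamma_j$, a theorem of Bieberbach
and Grunsky \cite{Bi,Gr} provides an $n$-to-one proper holomorphic map
$F_b$ of $\O$ onto the right half plane that sends each $b_j$ to infinity.
Such maps are called {\it Grunsky maps}. Up to a fixed linear fractional
transformation, they are the proper maps to the disc of least degree.
Bell and Kaleem \cite[Theorem~1.1]{BK} proved that there exist points
$a_1,a_2$, with Ahlfors maps $f_1,f_2$, and a rational function $R$ such
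that every Grunsky map has the form
\begin{equation}
\label{eqnR}
F_b(z)=cR\bigl(f_1(z),f_2(z),f_1(b_1),f_2(b_1),\dots,
f_1(b_n),f_2(b_n)\bigr)+iC
\end{equation}
with $c>0$ and $C$ real. We understand such an identity to hold as written
when $z$ and the $b_j$ avoid a certain finite set, and by continuity
elsewhere. The two points come from Bell's theorem \cite{B2} that some
pair of Ahlfors maps is primitive. More precisely, every proper map to the
disc forms a primitive pair with some Ahlfors map, and almost any two
Ahlfors maps form a primitive pair (see \cite{B2} and the accounts in
\cite{B4,B5}). These results do not tell whether a given pair of points
works.

The following example shows that some pairs fail. Remove $n$ disjoint real
intervals $[x_j,y_j]$ from the Riemann sphere, and let
$$u(z)=\Bigl(\prod_{j=1}^n\frac{z-y_j}{z-x_j}\Bigr)^{1/2},
\qquad u(\infty)=1.$$
By a formula of Pommerenke \cite{P}, the Ahlfors map at infinity is a
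linear fractional function of $u$. An orientation preserving real linear
fractional change of variable multiplies $u$ by a constant, so the same is
true at every real point of the domain. All these Ahlfors maps together
generate only the rational functions of $u$.

Let us call two points of $\O$ {\it aligned\/} if there is a biholomorphic
map of $\O$ onto the sphere minus $n$ disjoint compact real intervals that
takes one of the points to $0$ and the other to $\infty$. Our main theorem
says that the example above is the only obstruction.

\begin{thm}
\label{thm1}
Suppose that $\O$ is bounded by $n\ge2$ disjoint Jordan curves, and let
$f_1$ and $f_2$ be the Ahlfors maps at any two distinct points $a_1$ and
$a_2$ of $\O$.
\begin{enumerate}
\item If $a_1$ and $a_2$ are not aligned, then $f_1$ and $f_2$ form a
primitive pair, and there is a rational function $R$ of $2n+2$ variables
such that every Grunsky map is given by \eqref{eqnR}.
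\item If $a_1$ and $a_2$ are aligned, then $f_2=M\circ f_1$ for an
automorphism $M$ of the disc, the pair is not primitive, and no such $R$
exists.
\end{enumerate}
\end{thm}

Aligned points can exist for $n\ge3$ only if the double is hyperelliptic,
and then they all lie on one system of $n$ arcs (see \S\ref{sec7}). On
every other domain, and so on most domains with $n\ge4$, every two
distinct points work.

The question of when one Ahlfors map is a linear fractional function of
another was studied by Yamada \cite{Y1,Y2}, and we claim no novelty for
part (2). The substance of the theorem is part (1), where we must exclude
the possibility that $f_1$ and $f_2$ factor through a common proper map
onto another multiply connected domain.

Ahlfors \cite{A} showed that the extremal maps also exist on a finite
Riemann surface, that is, on the interior of a compact bordered surface.
Bell \cite[\S2]{B3} expressed all the Ahlfors maps of a planar domain in
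terms of two of them, and asked whether similar formulas hold on such
surfaces. Our second theorem shows that neither that result nor
\eqref{eqnR} carries over, however the points are chosen.

\begin{thm}
\label{thm2}
There is a finite Riemann surface $\O$, of genus $81$ with $16$ boundary
curves, that has the following properties.
\begin{enumerate}
\item There is a holomorphic involution $\sigma$ of $\O$ without fixed
points such that $f_a\circ\sigma=f_a$ for every $a\in\O$. Some proper
holomorphic map of $\O$ to the disc changes sign under $\sigma$, and so is
not a function of the Ahlfors maps.
\item For any two Ahlfors maps of $\O$, there is a third that is not a
function of those two.
\end{enumerate}
\end{thm}

We collect the classical facts we need in \S\ref{sec2}. The central
argument is in \S\ref{sec3}. In \S\ref{sec4} we write $R$ as a quotient of
determinants and complete the proof of Theorem~\ref{thm1}, and in
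\S\ref{sec5} we use $R$ to generate the proper maps of every degree.
Theorem~\ref{thm2} is proved in \S\ref{sec6}, and the last section
contains some consequences.

\section{Classical results}
\label{sec2}
The domain $\O$ is biholomorphic to a bounded domain with real analytic
boundary by a map that extends to a homeomorphism of the closures. Such a
map preserves Grunsky maps and aligned pairs, and it preserves Ahlfors
maps up to unimodular constants. We therefore assume through
\S\ref{sec5} that the boundary $b\O$ is real analytic. We write $T(z)$ for
the positively oriented unit tangent at $z\in b\O$ and $z\mapsto\tilde z$
for the reflection of $\Ohat$.

Let $S(z,w)$ and $L(z,w)$ be the Szeg\H o and Garabedian kernels. The
following facts, due to Ahlfors and Garabedian, hold for every $n\ge1$ and
are proved in \cite{B1}. Fix $a\in\O$. The function $S(\cdot,a)$ is
holomorphic near $\Obar$. The function $L(\cdot,a)$ is holomorphic near
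$\Obar$ except for a simple pole at $a$ with residue $1/(2\pi)$, and it
has no zeroes in $\Obar$. We have $L(z,w)=-L(w,z)$ and
\begin{equation}
\label{eqnSL}
\overline{S(z,a)}=\frac1i\,L(z,a)T(z),\qquad z\in b\O.
\end{equation}
The Ahlfors map is $f_a=S(\cdot,a)/L(\cdot,a)$. It vanishes at $a$, and it
maps each boundary curve one-to-one onto the unit circle with nonvanishing
derivative. Its unimodular multiples are the only maps $f$ into the disc
that maximize $|f'(a)|$. From \eqref{eqnSL} we get
\begin{equation}
\label{eqnpos}
\frac1i\,f_a(z)L(z,a)^2\,T(z)=|S(z,a)|^2>0,\qquad z\in b\O.
\end{equation}

If two functions are meromorphic near $\Obar$ and are complex conjugates
of each other on $b\O$, then each extends meromorphically to $\Ohat$ by
reflecting the other. The same is true of differentials. In particular
$f_a(\tilde z)=1/\overline{f_a(z)}$.

We use the theorem of Bieberbach and Grunsky in the following form (see
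\cite{Gr} or \cite[Theorem~2.2]{BK}).

\begin{thm}
\label{thmBG}
For every $b\in\gamma_1\times\dots\times\gamma_n$ there is an $n$-to-one
proper holomorphic map $F_b$ of $\O$ onto the right half plane with
$F_b(b_j)=\infty$ for all $j$. It is unique up to the substitution
$F_b\mapsto cF_b+iC$, where $c>0$ and $C$ is real.
\end{thm}

By the {\it divisor\/} of a function meromorphic near $\Obar$ we mean the
formal sum of its zeroes minus its poles in $\Obar$, counted with
multiplicity.

\begin{lem}
\label{lemaligned}
Distinct points $a_1$ and $a_2$ are aligned if and only if some function
$\Phi$, meromorphic near $\Obar$ and real on $b\O$, has divisor $a_1-a_2$.
In that case $f_2=M\circ f_1$ for an automorphism $M$ of the disc.
\end{lem}

\begin{proof}
A map as in the definition of aligned points extends past $b\O$ by
reflection, and either it or its reciprocal is such a $\Phi$. Conversely,
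suppose $\Phi$ is given. By the argument principle, $\Phi$ takes each
value outside the compact real set $\Phi(b\O)$ exactly once in $\O$. Since
$\Phi$ is open, it follows that $\Phi$ is one-to-one on $\O$, and then
that $\Phi(\O)$ does not meet $\Phi(b\O)$. Thus $\Phi$ maps $\O$
biholomorphically onto the complement of the intervals $\Phi(\gamma_j)$.
These are disjoint because $\O$ is $n$-connected.

Now let $c=f_1(a_2)$ and set
$$g=\frac{f_1-c}{1-\bar cf_1},\qquad
\Lambda=(1-\bar cf_1)^2\,L(\cdot,a_1)^2\,\Phi^2.$$
The only pole of $\Lambda$ in $\Obar$ is a double pole at $a_2$, with
leading coefficient $\kappa$, say. On $b\O$ we have
$(f_1-c)(1-\bar cf_1)=f_1|1-\bar cf_1|^2$, so $g\Lambda T/i>0$ by
\eqref{eqnpos}. Since $f_2$ and $g$ vanish at $a_2$, the residue theorem
gives
$$2\pi|\kappa f_2'(a_2)|=\Bigl|\int_{b\O}f_2\Lambda\,dz\Bigr|
\le\int_{b\O}|\Lambda|\,ds=\Bigl|\int_{b\O}g\Lambda\,dz\Bigr|
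=2\pi|\kappa g'(a_2)|.$$
Hence $g$ is extremal at $a_2$, and so is a unimodular multiple of $f_2$.
\end{proof}

\section{A closer look at common factors of two Ahlfors maps}
\label{sec3}
Fix distinct points $a_1,a_2\in\O$. Let $d$ be the degree of the field of
meromorphic functions on $\Ohat$ over the subfield $\C(f_1,f_2)$, so that
the pair is primitive exactly when $d=1$. We shall prove that the points
are aligned when $d\ge2$. The first step is to realize the subfield on a
planar domain.

\begin{lem}
\label{lemfactor}
There are a bounded planar domain $D$ with real analytic boundary and a
function $\varphi$, holomorphic near $\Obar$, that maps $\O$ properly and
$d$-to-one onto $D$ and has the following properties. The derivative
$\varphi'$ does not vanish on $b\O$ or at $a_1,a_2$. For $k=1,2$ we have
$f_k=g_k\circ\varphi$, where $g_k$ is a unimodular multiple of the Ahlfors
map of $D$ at $\alpha_k=\varphi(a_k)$.
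\end{lem}

\begin{proof}
The field $\C(f_1,f_2)$ is the function field of a compact Riemann surface
$Y$. Its inclusion in that of $\Ohat$ is induced by a holomorphic map
$\varphi:\Ohat\to Y$ of degree $d$, and $f_k=g_k\circ\varphi$ with $g_k$
meromorphic on $Y$. Let $D=\{|g_1|<1\}$. Since $\O=\{|f_1|<1\}$ in
$\Ohat$, we have $\varphi^{-1}(D)=\O$. Thus $D$ is connected and
$\varphi:\O\to D$ is proper of degree $d$. As $f_1$ has no critical point
on $b\O$, neither does $\varphi$, and $g_1$ has none on $\{|g_1|=1\}$.
Hence $D$ is bounded by finitely many disjoint analytic curves.

A closed curve in $D$ that avoids the critical values of $\varphi$ lifts,
after being traversed enough times, to a closed curve in $\O$. The lift is
homologous in $\Obar$ to a combination of boundary curves because $\O$ is
planar. So the boundary curves of $D$ span its first rational homology
group, which means that $D$ has genus zero. By Koebe's uniformization
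theorem and the reflection principle, we may identify $\overline D$ with
the closure of a bounded planar domain with real analytic boundary.

Finally, $\varphi'(a_k)\ne0$ because $f_k'(a_k)\ne0$. If $g$ maps $D$ into
the disc, then $|(g\circ\varphi)'(a_k)|\le f_k'(a_k)$, and so
$|g'(\alpha_k)|\le|g_k'(\alpha_k)|$. Thus $g_k$ is extremal at $\alpha_k$.
\end{proof}

If $u$ is meromorphic near $\Obar$, its {\it trace}
$$(\Tr u)(w)=\sum_{\varphi(z)=w}u(z)$$
is meromorphic near $\overline D$. We shall read off its zeroes and poles
from the next lemma, in which a pole counts as a zero of negative order.

\begin{lem}
\label{lemtrace}
Suppose that $\varphi$ takes the value $w_0$ with multiplicity $e$ at
$z_0$, and that $u\varphi'$ has order at least $me$ at $z_0$, where $m$ is
an integer. Then the contribution to $\Tr u$ of the $e$ preimages near
$z_0$ has order at least $m$ at $w_0$.
\end{lem}

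\begin{proof}
Write $u\varphi'=(\varphi-w_0)^mu_0$ with $u_0$ holomorphic near $z_0$.
The contribution is
$$\frac{(w-w_0)^m}{2\pi i}\oint\frac{u_0(z)}{\varphi(z)-w}\,dz,$$
taken over a small circle about $z_0$, and the integral is holomorphic for
$w$ near $w_0$.
\end{proof}

We next compare the Garabedian kernel of $\O$ with the Garabedian kernel
$L_D$ of $D$. For $k=1,2$, let
$$q_k(z)=c_k\,\frac{L(z,a_k)}{L_D(\varphi(z),\alpha_k)},$$
where the nonzero constants $c_k$ will be chosen in a moment. Write
$\varphi^*\alpha$ for the sum of the preimages of $\alpha$, counted with
multiplicity. Since Garabedian kernels have no zeroes, $q_k$ is
holomorphic near $\Obar$ with divisor $\varphi^*\alpha_k-a_k$.

The unit tangent to $bD$ at $\varphi(z)$ is a positive multiple of
$\varphi'(z)T(z)$. Divide \eqref{eqnpos} for $\O$ by \eqref{eqnpos} for
$D$. The Ahlfors maps cancel up to a unimodular constant, by
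Lemma~\ref{lemfactor}, and we find that $q_k^2/\varphi'$ has constant
argument on $b\O$. Choose the argument of $c_k$ to make it positive there.
By Lemma~\ref{lemtrace}, $\Tr(q_k^2/\varphi')$ is holomorphic near
$\overline D$. It is positive on $bD$, so it is a positive constant, and
we choose $|c_k|$ to make the constant equal to one.

Now define
$$\rho=q_1^2/\varphi',\qquad\psi=q_1/q_2.$$
Then
\begin{equation}
\label{eqnrho}
\rho>0\text{ on }b\O,\qquad\Tr\rho=1.
\end{equation}
Also $\psi^2>0$ on $b\O$, so $\psi$ is real and nonzero there, and
\begin{equation}
\label{eqnpsi}
\text{the divisor of $\psi$ is }\
\varphi^*\alpha_1-\varphi^*\alpha_2-(a_1-a_2).
\end{equation}
The heart of the matter is the following construction.

\begin{lem}
\label{lemH}
Suppose that $d\ge3$ and $\alpha_1\ne\alpha_2$. Then the function
$$H=\Tr(\psi^2)-2\Tr(\rho\psi^2)+\bigl(\Tr(\rho\psi)\bigr)^2$$
is positive on $bD$ and has divisor $2\alpha_1-2\alpha_2$.
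\end{lem}

\begin{proof}
Let $w\in bD$ and let $z_1,\dots,z_d\in b\O$ be its preimages. Let $A$ be
the diagonal matrix with entries $\psi(z_j)$; it is real and invertible.
By \eqref{eqnrho}, the column vector $v$ with entries $\sqrt{\rho(z_j)}$
is a real unit vector. Let $P=I-vv^t$ be the orthogonal projection along
$v$. Then
$$\operatorname{trace}\bigl((PAP)^2\bigr)
=\operatorname{trace}(A^2)-2v^tA^2v+(v^tAv)^2=H(w).$$
The matrix $PAP$ is real and symmetric, and its rank is at least
$d-2\ge1$. Hence $H(w)>0$.

The function $\rho\varphi'=q_1^2$ is holomorphic, and the poles of $\psi$
lie over $\alpha_2$. By Lemma~\ref{lemtrace}, $H$ is holomorphic away from
$\alpha_2$. At a point over $\alpha_2$ where $\varphi$ has multiplicity
$e$, the order of $\psi$ is at least $-e$. Thus $\Tr(\psi^2)$ and
$\Tr(\rho\psi^2)$ have order at least $-2$ at $\alpha_2$, and
$\Tr(\rho\psi)$ has order at least $-1$. So $H$ has at worst a double
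pole at $\alpha_2$.

Next consider a point over $\alpha_1$ other than $a_1$, where $\varphi$
has multiplicity $e$. There $\psi$ has order $e$ and $\rho\varphi'$ has
order $2e$. By Lemma~\ref{lemtrace}, such a point contributes
$O((w-\alpha_1)^2)$ to the trace of each of $\rho$, $\psi^2$, $\rho\psi$
and $\rho\psi^2$. Let $\rho_0(w)$ and $\psi_0(w)$ be the values of $\rho$
and $\psi$ at the single preimage of $w$ near $a_1$. They are holomorphic
near $\alpha_1$. From $\Tr\rho=1$ we get $1-\rho_0=O((w-\alpha_1)^2)$, and
therefore
$$H=\psi_0^2(1-\rho_0)^2+O((w-\alpha_1)^2)=O((w-\alpha_1)^2).$$

Since $H$ is positive on $bD$, it has as many zeroes as poles in $D$. We
have found at least two zeroes and at most two poles, so the divisor is
exactly $2\alpha_1-2\alpha_2$.
\end{proof}

\begin{thm}
\label{thmkey}
If $f_1$ and $f_2$ do not form a primitive pair, then $a_1$ and $a_2$ are
aligned.
\end{thm}

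\begin{proof}
We have $d\ge2$. It suffices to find a function $\chi$, meromorphic near
$\overline D$ and real on $bD$, with divisor $\alpha_1-\alpha_2$. Indeed,
$\Phi=(\chi\circ\varphi)/\psi$ is then real on $b\O$ and has divisor
$a_1-a_2$ by \eqref{eqnpsi}, and Lemma~\ref{lemaligned} applies.

If $\alpha_1=\alpha_2$, take $\chi=1$. If $d=2$, take
$\chi(w)=\prod_{\varphi(z)=w}\psi(z)$, whose divisor is
$(d-1)(\alpha_1-\alpha_2)$ by \eqref{eqnpsi}. In the remaining case,
Lemma~\ref{lemH} lets us write
$$H(w)=\Bigl(\frac{w-\alpha_1}{w-\alpha_2}\Bigr)^2H_0(w),$$
where $H_0$ is holomorphic and has no zeroes on $\overline D$. Because $H$
is positive on $bD$, the winding number of $H_0$ along each boundary curve
is even. These curves generate the homology of $\overline D$, so $H_0$ has
a single valued square root. Hence so does $H$, and we take
$\chi=\sqrt H$.
\end{proof}

\section{Proof of the main theorem}
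\label{sec4}
We now pass from primitive pairs to formula \eqref{eqnR}. Bell and Kaleem
observed in \cite[\S6]{BK} that their argument works for any primitive
pair. We give a direct derivation by residues, which also exhibits the
function $R$.

Assume $n\ge2$. Let $\omega_i$ be the harmonic measure of $\gamma_i$ and
let $F_i'=2\,\dee\omega_i/\dee z$. On $b\O$, the outward normal derivative
of $\omega_i$ is $-iF_i'T$. Fix any point $a\in\O$ and define
$$h(z,w)=1+\frac{2S(a,a)L(w,z)}{L(z,a)S(w,a)},\qquad
v_i(w)=\frac{F_i'(w)}{S(w,a)L(w,a)}.$$
On the unit disc with $a=0$, the kernel $h(z,w)$ is $(w+z)/(w-z)$. By
\eqref{eqnSL},
$$v_i(w)=\frac{1}{|S(w,a)|^2}\frac{\dee\omega_i}{\dee n}(w),
\qquad w\in b\O.$$
Thus $v_i$ is real on $b\O$ and extends meromorphically to $\Ohat$. By the
Hopf Lemma, it is positive on $\gamma_i$ and negative on the other
boundary curves. Note also that $v_1+\dots+v_n=0$.

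\begin{lem}
\label{lemrep}
Let $F$ be a proper holomorphic map of degree $N$ from $\O$ to the right
half plane, and let $\beta_1,\dots,\beta_N\in b\O$ be its poles. There are
numbers $t_j>0$ such that
\begin{equation}
\label{eqnrep}
F(z)=i\operatorname{Im}F(a)+\sum_{j=1}^Nt_jh(z,\beta_j)
\end{equation}
and
\begin{equation}
\label{eqnsys}
\sum_{j=1}^Nt_jv_i(\beta_j)=0,\qquad i=1,\dots,n.
\end{equation}
\end{lem}

\begin{proof}
The map extends to $\Ohat$ by $F(\tilde z)=-\overline{F(z)}$. Since
$\operatorname{Re}F>0$ in $\O$, each pole $\beta_j$ is simple and its
residue is a positive multiple of $iT(\beta_j)$. For $z\in\O$ with
$z\ne a$, consider the differentials
$$\eta=\frac{2\pi S(w,a)L(w,a)}{S(a,a)}\,dw,\qquad
\theta=\frac{2\pi L(w,z)L(w,a)}{L(z,a)}\,dw,\qquad F_i'(w)\,dw.$$
Along $b\O$, the first and third are purely imaginary, and \eqref{eqnSL}
shows that the second is the conjugate of a constant multiple of
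$S(w,z)S(w,a)\,dw$. So all three extend to $\Ohat$. The only poles of
$\eta$ are simple ones at $a$ and $\tilde a$, with residues $1$ and $-1$.
The only poles of $\theta$ are simple ones at $z$ and $a$, with residues
$1$ and $-1$. The differentials $F_i'\,dw$ have no poles.

Let $-2t_j$ be the residue of $F\eta$ at $\beta_j$. On the boundary,
$S(w,a)L(w,a)$ is a positive multiple of $i\overline{T(w)}$, and so
$t_j>0$. Observe that $\theta=\frac12(h(z,w)-1)\eta$ and that $F_i'\,dw$
is a constant multiple of $v_i\eta$. The residue theorem on $\Ohat$,
applied to $F\eta$ and $F\theta$, gives
$$\operatorname{Re}F(a)=\sum_jt_j,\qquad
F(z)-F(a)=\sum_jt_j\bigl(h(z,\beta_j)-1\bigr).$$
This proves \eqref{eqnrep}. Applied to $FF_i'\,dw$, it gives
\eqref{eqnsys}.
\end{proof}

The signs of the $v_i$ have a consequence that we shall use twice.
\begin{quote}
$(*)$ A nonzero solution of \eqref{eqnsys} with all $t_j\ge0$ puts
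positive weight on every boundary curve.
\end{quote}
Indeed, if $\gamma_i$ carried no weight, the $i$-th sum would be negative.

\begin{thm}
\label{thmdet}
For $b\in\gamma_1\times\dots\times\gamma_n$, the Grunsky map that sends
each $b_j$ to infinity and $a$ to $1$ is
\begin{equation}
\label{eqndet}
G_b(z)=
\frac{\det\begin{pmatrix}
h(z,b_1)&\cdots&h(z,b_n)\\
v_1(b_1)&\cdots&v_1(b_n)\\
\vdots&&\vdots\\
v_{n-1}(b_1)&\cdots&v_{n-1}(b_n)
\end{pmatrix}}
{\det\begin{pmatrix}
1&\cdots&1\\
v_1(b_1)&\cdots&v_1(b_n)\\
\vdots&&\vdots\\
v_{n-1}(b_1)&\cdots&v_{n-1}(b_n)
\end{pmatrix}},
\end{equation}
and the denominator is never zero.
\end{thm}

\begin{proof}
By Theorem~\ref{thmBG} and Lemma~\ref{lemrep}, $G_b=\sum t_jh(\cdot,b_j)$,
where $t$ is a positive solution of \eqref{eqnsys} with $\beta_j=b_j$ and
$\sum t_j=1$. If $s$ is any real solution, then for a suitable real $c$
the solution $s-ct$ is nonnegative and has a zero entry, so it vanishes by
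$(*)$. Thus $t$ spans the solutions of the first $n-1$ equations, which
imply the last one. Since $\sum t_j=1$, the matrix in the denominator is
invertible, and \eqref{eqndet} follows from Cramer's rule.
\end{proof}

The last ingredient is a form of Bell's expansion of the Garabedian kernel
(see \cite[\S2]{B3}) that needs no assumption on the point $a$.

\begin{lem}
\label{lemh}
There are finitely many meromorphic functions $A_k$ and $B_k$ on $\Ohat$
such that
$$h(z,w)=1+\frac{\sum_kA_k(z)B_k(w)}{f_a(z)-f_a(w)}.$$
\end{lem}

\begin{proof}
Let $J(z,w)=(f_a(z)-f_a(w))(h(z,w)-1)$. Fix $w\in\O$ with $S(w,a)\ne0$.
On $b\O$, the quotient $L(z,w)/L(z,a)$ is the conjugate of
$S(z,w)/S(z,a)$. So $J(\cdot,w)$ extends to $\Ohat$, and its poles are
bounded by the poles of $f_a$ plus the reflected zeroes of $S(\cdot,a)$.
It therefore lies in a finite dimensional space $V$ that does not depend
on $w$. Choose points $z_k\in\O$, different from $a$, such that evaluation
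at these points is a basis of the dual of $V$, and let $A_k$ be the dual
basis of $V$. Then $J(z,w)=\sum A_k(z)J(z_k,w)$. The functions
$B_k=J(z_k,\cdot)$ extend to $\Ohat$ because $L(w,z_k)/S(w,a)$ is the
conjugate of $S(w,z_k)/L(w,a)$ for $w\in b\O$.
\end{proof}

We can now prove Theorem~\ref{thm1}. Suppose that $a_1$ and $a_2$ are not
aligned. By Theorem~\ref{thmkey}, $f_1$ and $f_2$ form a primitive pair.
Hence $f_a$, $v_i$, $A_k$ and $B_k$ are rational functions of $f_1$ and
$f_2$, with denominators that vanish at only finitely many points.
Inserting these expressions into \eqref{eqndet} produces $R$. The right
side of \eqref{eqndet} is continuous on
$\O\times\gamma_1\times\dots\times\gamma_n$, and every Grunsky map has the
form $cG_b+iC$. This proves part (1).

Suppose that $a_1$ and $a_2$ are aligned. By Lemma~\ref{lemaligned},
$f_2=M\circ f_1$. The two maps thus generate only $\C(f_1)$, which has
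index $n\ge2$ in the field of $\Ohat$. If \eqref{eqnR} held, then for all
$b$ in a dense set, $F_b$ would be a rational function of $f_1$. Both
functions have degree $n$ on $\Ohat$, so $F_b$ would be a linear
fractional function of $f_1$, and this forces
$f_1(b_1)=\dots=f_1(b_n)$. These equations cannot hold on a dense set of
$b$, and the proof is complete.

\section{Proper mappings of higher degree}
\label{sec5}
In \cite[Theorem~5.1]{BK}, proper maps of higher degree are written as
real linear combinations of Grunsky maps in which negative coefficients
are allowed. Positive coefficients suffice. This is a finite form of the
known description of the extreme functions of positive real part (see
Forelli \cite{F}, Heins \cite{H}, and Agler, Harland and Raphael
\cite{AHR}). We include the short proof, with the exact number of terms,
because it extends Theorem~\ref{thm1} to all degrees. Descriptions of
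proper maps by their zeroes can be found in \cite{Bo,WY}.

\begin{thm}
\label{thmall}
The proper holomorphic maps of $\O$ to the right half plane are exactly
the functions
$$iC+\sum_{k=1}^mc_kG_{b^k},\qquad m\ge1,\quad c_k>0,\quad
C\in{\mathbb R},$$
where $b^k\in\gamma_1\times\dots\times\gamma_n$. A map of degree $N$ can
be written with $m\le N-n+1$, and this bound is sharp for every $N\ge n$.
\end{thm}

\begin{proof}
Each such sum has positive real part in $\O$ and takes imaginary or
infinite values on $b\O$, so it is proper.

Conversely, let $t$ be a nonzero, nonnegative solution of \eqref{eqnsys}.
By $(*)$, we may choose a point of positive weight on each boundary curve.
Call this choice $b$, and subtract from $t$ the largest multiple of the
weight vector of $G_b$ that leaves it nonnegative. The result is a
solution with fewer positive entries, and by $(*)$ it is either zero or
has at least $n$ of them. Thus we reach zero in at most $N-n+1$ steps.
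Lemma~\ref{lemrep} now gives the representation.

For sharpness, fix $N$ boundary points with at least one on each curve.
The system \eqref{eqnsys} has rank $n-1$ by Theorem~\ref{thmdet}. Its
positive solutions therefore form a nonempty open cone in a space of
dimension $N-n+1$, and by the previous paragraph each of them is the
weight vector of a proper map of degree $N$. Poles cannot cancel in a
positive sum, so only finitely many $G_b$ can occur in representations of
these maps. The finitely many subspaces spanned by at most $N-n$ of their
weight vectors do not cover the cone.
\end{proof}

\section{Finite Riemann surfaces}
\label{sec6}
In this section $\O$ denotes a finite Riemann surface. We use the theorem
of Ahlfors \cite{A} that, among holomorphic functions on $\O$ bounded by
one, the modulus of the differential at $a$ is maximized by a function
$f_a$ that is unique up to a unimodular factor and extends holomorphically
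past the boundary.

Gouma \cite{Go} and Yamada \cite{Y2} studied non-planar surfaces with
hyperelliptic double, on which an Ahlfors map can have degree two. Knese
\cite{K} computed the Carath\'eodory metric of the Neil parabola. These
results suggested to us that functions with many forced zeroes can be
useless for the extremal problem. We shall arrange for every function that
is odd under $\sigma$ to be useless at every point.

For small $\varepsilon>0$, let $\Sigma$ be the set of points
$(z,y_1,\dots,y_6)$ with $|z|<1$ and
$$y_k^2=(z^4-k\varepsilon)(1-k\varepsilon z^4),\qquad k=1,\dots,6.$$
The right sides have $24$ zeroes in the disc, all simple and distinct, so
$\Sigma$ is a connected finite Riemann surface. Let $\sigma_k$ change the
sign of $y_k$. No product of two or more distinct $\sigma_k$ has a fixed
point. Define $\O$ to be the quotient of $\Sigma$ by the group of order
four generated by $\sigma_1\sigma_2\sigma_3\sigma_4$ and
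$\sigma_3\sigma_4\sigma_5\sigma_6$.

The $\sigma_k$ induce a group $\mathcal G$ of $16$ automorphisms of $\O$,
and $z$ identifies $\O/\mathcal G$ with the disc. The element
$$\sigma=\sigma_1\sigma_2=\sigma_3\sigma_4=\sigma_5\sigma_6$$
of $\mathcal G$ has no fixed point in $\O$, since none of its four lifts
has one in $\Sigma$. On the boundary,
$(y_k/z^2)^2=|1-k\varepsilon z^4|^2$, so $y_k/z^2$ is real and nonzero. It
follows that $\O$ has $16$ boundary curves. Its Euler characteristic is
$16-24\cdot8=-176$, so its genus is $81$.

Call $I\subset\{1,\dots,6\}$ {\it admissible\/} if it is a union of some of
the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, or if it contains exactly one
element of each pair. There are $16$ admissible sets, counting the empty
one. They are the sets for which $y_I=\prod_{k\in I}y_k$ is defined on
$\O$. The formula $y_I\circ\tau=\chi_I(\tau)y_I$ defines the $16$
characters $\chi_I$ of $\mathcal G$. A holomorphic function that is odd
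under $\sigma_k$ is divisible by $y_k$. Hence every function holomorphic
near $\Obar$ has the form
\begin{equation}
\label{eqndecomp}
\sum_{I\text{ admissible}}u_I(z)\,y_I
\end{equation}
with $u_I$ holomorphic near the closed disc.

We shall prove invariance of Ahlfors maps by averaging against a positive
weight.

\begin{lem}
\label{lemavg}
Let $a\in\O$ and let $\Gamma$ be a subgroup of $\mathcal G$. Suppose that
for each character $\chi$ of $\Gamma$ there is a function $\rho_\chi$,
meromorphic near $\Obar$ and equal to $1$ for the trivial character, such
that
\begin{enumerate}
\item[(i)] $\rho_\chi\circ\tau=\chi(\tau)\rho_\chi$ for $\tau\in\Gamma$,
and $\rho_\chi y_I$ is holomorphic on $\Obar$ whenever $\chi_I$ restricts
to $\chi$;
\item[(ii)] $\rho_\chi-1$ vanishes to at least second order at $a$;
\item[(iii)] $\rho=\sum_\chi\rho_\chi$ is nonnegative on $b\O$.
\end{enumerate}
Then $f_a$ is invariant under $\Gamma$.
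\end{lem}

\begin{proof}
Group the terms of \eqref{eqndecomp} to write $f_a=\sum_\chi U_\chi$,
where $U_\chi$ transforms by $\chi$ under $\Gamma$. Let
$g=\sum_\chi\rho_\chi U_\chi$. By (i), $g$ is holomorphic on $\Obar$.
Since the characters take the values $\pm1$, their orthogonality gives
$$g=\frac1{|\Gamma|}\sum_{\tau\in\Gamma}(\rho f_a)\circ\tau,\qquad
1=\frac1{|\Gamma|}\sum_{\tau\in\Gamma}\rho\circ\tau.$$
So $g$ is invariant under $\Gamma$, and by (iii) its boundary values are
convex combinations of values of $f_a$. Hence $|g|\le1$. By (ii), $g$ and
$f_a$ have the same differential at $a$. The uniqueness of the extremal
function yields $g=f_a$.
\end{proof}

For $\nu=1,2,3$, let $\Gamma_\nu$ be the subgroup generated by the four
$\sigma_k$ with $k\notin\{2\nu-1,2\nu\}$. It has order $8$ and contains
$\sigma$. We treat points near $z=0$ first.

\begin{lem}
\label{leminner}
There is an $r\in(0,1/2]$ such that if $\varepsilon\le r^4$ and
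$|z(a)|<r$, then $f_a$ is invariant under one of the groups $\Gamma_\nu$.
\end{lem}

\begin{proof}
In this proof $C$ denotes various absolute constants. Let $\alpha=z(a)$
and $\mu=\max(|\alpha|,\varepsilon^{1/4})$, so that $\mu\le r$. Choose $j$
so that $j\varepsilon$ is nearest to $\alpha^4$. For $k\ne j$ we have
$|\alpha^4-k\varepsilon|\ge\varepsilon/2$. Considering separately the
cases $|\alpha|^4\ge12\varepsilon$ and $|\alpha|^4<12\varepsilon$, we get
$$\mu^4/24\le|\alpha^4-k\varepsilon|\le7\mu^4,\qquad k\ne j.$$
Hence, near a point of $\Sigma$ over $a$, each $y_k$ with $k\ne j$ is a
holomorphic function of $z$, and
\begin{equation}
\label{eqnest}
\mu^2/C\le|y_k(\alpha)|\le C\mu^2,\qquad
|y_k'(\alpha)/y_k(\alpha)|\le C/\mu.
\end{equation}
The argument is the same for each $j$, so we write it for $j=1$ and take
$\Gamma=\Gamma_1$.

The characters of $\Gamma_1$ correspond to the sets
$J=I\setminus\{1,2\}$ with $I$ admissible. For the seven nonempty $J$ we
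define a function $W$ on $\O$ and an integer $m\ge2$ as follows. If $J$ is
$\{3,4\}$, $\{5,6\}$ or $\{3,4,5,6\}$, let $W=y_J$ and $m=2|J|$. If $J$
contains one element of each of $\{3,4\}$ and $\{5,6\}$, let $W=y_J/y_2$
and $m=2$. In both cases $W$ transforms by the character belonging to $J$,
and $y_I/W$ is holomorphic whenever $I\setminus\{1,2\}=J$. On $b\O$, the
quotient $W/z^m$ is real and $|W|\ge1/C$. By \eqref{eqnest},
$$|W(\alpha)|+|W'(\alpha)|\le C\mu^{m-1}\le C\mu.$$

Consider the polynomials
$$Q(z)=c_0+c_1z+\bar c_1z^{2m-1}+\bar c_0z^{2m},$$
for which $Q/z^m$ is real on the unit circle. The real linear map
$(c_0,c_1)\mapsto(Q(\alpha),Q'(\alpha))$ differs from the identity by at
most $C|\alpha|$ in norm. If $r$ is small, we can therefore solve
$Q(\alpha)=W(\alpha)$ and $Q'(\alpha)=W'(\alpha)$ with
$|c_0|+|c_1|\le C\mu$. Let $\rho_J=Q/W$. Conditions (i) and (ii) of
Lemma~\ref{lemavg} hold, and on $b\O$ the function $\rho_J$ is real with
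$|\rho_J|\le Cr$. So (iii) holds once $7Cr<1$.
\end{proof}

Fix this $r$. At the remaining points, which may be arbitrarily close to
the boundary, the weights are not small and their sum must be estimated
more carefully.

\begin{lem}
\label{lemouter}
If $\varepsilon$ is sufficiently small, then $f_a$ is invariant under
$\mathcal G$ for all $a$ with $|z(a)|\ge r$.
\end{lem}

\begin{proof}
Let $\alpha=z(a)$. The constants implied by $O(\varepsilon)$ below depend
only on $r$. The function $s_I=y_I/z^{2|I|}$ satisfies
$$s_I^2=\prod_{k\in I}(1-k\varepsilon z^{-4})(1-k\varepsilon z^4).$$
On the annulus $A=\{r/2\le|z|\le2/r\}$, the right side has a holomorphic
square root $s_I^+=1+O(\varepsilon)$, which is positive on the unit
circle. The part of $\Obar$ over $A$ consists of $16$ sheets, permuted
simply transitively by $\mathcal G$. On one of them, which we call the
principal sheet, $s_I=s_I^+$ for all $I$. Since $\mathcal G$ is an abelian
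group of automorphisms, we may assume that $a$ lies on this sheet.

Let $P(z)=(z-\alpha)^2(1-\bar\alpha z)^2$ and $E=P/z^2$. On the unit
circle, $E=|z-\alpha|^4$ lies between $0$ and $16$. On $bA$, we have
$|P|\ge r^2/16$. Fix a nonempty admissible $I$, put $u=z^2(s_I^+-1)$, and
define
$$u_1(z)=\frac1{2\pi i}\int_{bA}\frac{u(\zeta)}{P(\zeta)(\zeta-z)}\,d\zeta$$
in the interior of $A$. Then $u_1=O(\varepsilon)$ on the unit circle. By
Cauchy's formula,
$$u(z)-P(z)u_1(z)=\frac1{2\pi i}\int_{bA}\frac{u(\zeta)}{P(\zeta)}\,
\frac{P(\zeta)-P(z)}{\zeta-z}\,d\zeta,$$
which is a polynomial of degree at most three. Thus $s_I^+-Eu_1$ is a
linear combination of $z^{-2},\dots,z^2$. Both $s_I^+$ and $E$ are fixed
by the operation $g(z)\mapsto\overline{g(1/\bar z)}$. Averaging over this
operation gives
$$s_I^+=q_I+Ee_I,$$
where $q_I$ is a linear combination of $z^{-2},\dots,z^2$, the function
$e_I$ is holomorphic in the interior of $A$, both are real on the unit
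circle, and $e_I=O(\varepsilon)$ there.

We apply Lemma~\ref{lemavg} to $\Gamma=\mathcal G$ with
$$\rho_I=\frac{q_I-E/16}{s_I}.$$
This function transforms by $\chi_I$, and
$\rho_Iy_I=z^{2|I|}(q_I-E/16)$ is a polynomial in $z$, so (i) holds. On
the principal sheet,
$$\rho_I=1-E\,\frac{1/16+e_I}{s_I^+},$$
so (ii) holds. On the boundary curve of the image of the principal sheet
under $\tau\in\mathcal G$, the sum $\rho$ is real and
$$\rho=\sum_I\chi_I(\tau)
-E\sum_{I\ne\emptyset}\chi_I(\tau)\Bigl(\frac1{16}+O(\varepsilon)\Bigr).$$
If $\tau$ is the identity, this is
$16-E(15/16+O(\varepsilon))\ge1-O(\varepsilon)$. Otherwise
$\sum_I\chi_I(\tau)=0$, and it is $E(1/16+O(\varepsilon))$. In both cases
$\rho\ge0$ for small $\varepsilon$, which is (iii).
\end{proof}

To finish the proof of Theorem~\ref{thm2}, fix $\varepsilon$ so that both
lemmas apply. Every Ahlfors map is then invariant under some $\Gamma_\nu$,
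and hence under $\sigma$. On the other hand,
$$\frac{y_1y_3y_5}
{(1-\varepsilon z^4)(1-3\varepsilon z^4)(1-5\varepsilon z^4)}$$
has modulus one on $b\O$ and changes sign under $\sigma$. This proves
part (1).

Any two of the groups $\Gamma_\nu$ have some $\sigma_k$ in common, so any
two Ahlfors maps are invariant under a common $\sigma_k$. Let $a$ be a
fixed point of $\sigma_k$. Every holomorphic function invariant under
$\sigma_k$ has a critical point at $a$, but $f_a$ does not. Thus $f_a$ is
not invariant, and so it is not a function of the two given maps. This
proves part (2).

\section{Applications and remarks}
\label{sec7}
We return to planar domains and describe the aligned pairs. If $a_1$ and
$a_2$ are aligned, the function $\Phi$ of Lemma~\ref{lemaligned} extends
to a function of degree two on $\Ohat$, which has genus $n-1$. When
$n\ge3$, this makes $\Ohat$ hyperelliptic, and such a function is unique
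up to a linear fractional transformation (see \cite{FK}). The
transformation must preserve the real axis if both functions are real on
$b\O$. So the aligned pairs are exactly the pairs of distinct points on
the $n$ arcs in $\O$ where $\Phi$ is real or infinite. Complements of $n$
real intervals have $2n-3$ real moduli, while $n$-connected domains have
$3n-6$. Hence most domains with $n\ge4$ have no aligned pairs. On an
annulus centered at the origin, two points are aligned exactly when they
lie on one line through the origin, since the reflections in such lines
are the only anticonformal involutions that preserve both boundary
circles.

Theorem~\ref{thm1} also sharpens the result of \cite{B2} that a given
proper map has an Ahlfors map as a partner. Let $n\ge2$, and let $g$ be
any meromorphic function of degree $N\ge1$ on $\Ohat$. Then, up to
automorphisms of the disc, {\it at most $N-1$ Ahlfors maps fail to form a
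primitive pair with $g$}. To see this, suppose that $g_1,\dots,g_m$ are
pairwise inequivalent Ahlfors maps that fail. For a generic point
$x\in\Ohat$ there are points $x_k\ne x$ with $g(x_k)=g(x)$ and
$g_k(x_k)=g_k(x)$. Any two of the $g_k$ form a primitive pair by
Theorem~\ref{thm1}, so the $x_k$ are distinct, and $m\le N-1$. If $\O$ has
no aligned pairs, this leaves at most $N-1$ bad base points.

The formulas in \cite{B2,B3} that express the Bergman kernel and the
Carath\'eodory metric through a primitive pair of Ahlfors maps now hold
for every pair of distinct points that is not aligned. In positive genus,
part (1) of Theorem~\ref{thm2} shows that the unbranched double covering
$\O\to\O/\sigma$ is a local isometry of the infinitesimal Carath\'eodory
metrics. We have not tried to make the genus of the example small, and we
do not know the least genus of a finite Riemann surface that has no
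primitive pair of Ahlfors maps.

\end{document}
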